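\documentclass[10pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Freezing large finite clusters on periodic and Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider percolation on a tree in which clusters stop growing once their size reaches $N$. On Galton--Watson trees with finitely many types and finite mean, and in particular on all quasi-transitive trees, we prove that the whole process converges in local total variation as $N\to\infty$. The limit is a frozen percolation process in the sense of Aldous, and it does not depend on how size is measured. This extends a theorem of van den Berg, Kiss and Nolin on the root cluster of the planted binary tree. On planted regular trees we obtain the optimal rate of convergence. We also construct a tree of bounded degree on which there is no limit.
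\end{abstract}

\section{Introduction and statement of results}

In the model of Aldous \cite{Aldous}, the edges of a graph carry independent clocks $\tau_e$, uniform on $[0,1]$. All edges start closed. When its clock rings, an edge opens unless one of its endpoints already lies in an infinite open cluster, in which case it stays closed for good. A \emph{frozen percolation process} is a random evolution, defined jointly with the clocks, that obeys this rule. Aldous constructed one on regular trees, whereas Benjamini and Schramm observed that there is none on $\mathbb{Z}^2$ (see \cite{BT}). Even on the binary tree, Aldous' process is not a function of the clocks \cite{RST}.

The \emph{$N$-parameter process} of van den Berg, de Lima and Nolin \cite{BLN} replaces ``infinite'' by ``of size at least $N$''. Van den Berg, Kiss and Nolin \cite{BKN} proved that on the planted binary tree, the law of the root cluster at a fixed time converges to its law in Aldous' process, and so does the probability that this cluster is frozen. They allow various notions of size, all bounded by the volume. Their proof rests on a scalar differential equation that can be integrated explicitly. Here we prove convergence of the whole process, without the bound on the size, on a class of trees for which no such equation is available in general.

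We need some notation. Trees are locally finite and have a root $o$. A \emph{cluster} is a connected subgraph $C$, possibly a single vertex. Its \emph{top} is its vertex closest to $o$, and its \emph{volume} $|C|$ is its number of edges.

\begin{defn}\label{def:size}
A \emph{size function} assigns a real number $s(C)$ to each finite cluster, subject to the following conditions.
\begin{enumerate}
\item\label{it:hom} \textit{Homogeneity.} The number $s(C)$ depends only on the shape of $C$, that is, on its isomorphism class as a tree rooted at its top.
\item \textit{Finiteness.} For each $N$, the clusters with $s(C)<N$ have bounded diameter.
\item \textit{Monotonicity.} If $C\subseteq C'$, then $s(C)\le s(C')$.
\end{enumerate}
\end{defn}

On a random tree, $s$ is a deterministic function of the shapes that can occur. On the planted binary tree, these conditions follow from the first three conditions in the definition of a good size function in \cite{BKN}. The fourth, $s(C)\le|C|$, is dropped. A cluster is \emph{active} if it is finite and $s(C)<N$, and \emph{frozen} otherwise. Let $n(N)$ be the least volume of a frozen cluster. There are finitely many shapes of each volume, so $n(N)\to\infty$.

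Throughout, a \emph{Galton--Watson tree} has a finite set $I$ of types, and each type has a finite mean number of children. No irreducibility is assumed. Deterministic offspring laws give exactly the trees with finitely many cone types, that is, with finitely many isomorphism classes of subtrees of descendants. These include planted regular trees and all quasi-transitive trees. Two distinct types are in the same \emph{class} if each can occur among the descendants of the other. A class $A$ is \emph{singular} if every vertex with type in $A$ has, almost surely, exactly one child with type in $A$.

Given the tree, we write $\PP_N$ for the law of the $N$-parameter process, $\PP_\infty$ for the limit law below, and $\cC_t$ for the cluster of $o$ at time $t$. For a finite set $S$ of edges, $\Delta_N(S)$ is the total variation distance between the laws of $(\tau_e,\mathbf{1}\{e\text{ opens}\})_{e\in S}$ under $\PP_N$ and $\PP_\infty$. These variables determine the entire evolution in $S$. Our main result is the following.

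\begin{thm}\label{thm:main}
Let $T$ be a Galton--Watson tree. For almost every $T$ there is a frozen percolation process on $T$, with law $\PP_\infty$, such that the following holds for every size function $s$ as $N\to\infty$. For every $L$, if $S_L$ denotes the set of edges in the first $L$ generations, then
\begin{equation}\label{eq:main1}
\Delta_N(S_L)\to0.
\end{equation}
Moreover, for every $t\in[0,1)$, and also for $t=1$ if no class is singular,
\begin{equation}\label{eq:main2}
\sum_{C\text{ finite}}\big|\PP_N(\cC_t=C,\ \cC_t\text{ is active})-\PP_\infty(\cC_t=C)\big|\to0.
\end{equation}
Both limits hold in probability with respect to $T$, so they are ordinary limits when $T$ is deterministic. They hold for almost every $T$ if $s(C)\le K(1+|C|)^K$ for some constant $K$.
\end{thm}

\begin{rem}
The limit \eqref{eq:main2} contains the three conclusions of \cite{BKN}: the probability of each finite cluster converges, large active clusters have vanishing probability, and $\PP_N(\cC_t\text{ is frozen})\to\PP_\infty(|\cC_t|=\infty)$. On regular trees, $\PP_\infty$ is Aldous' process (Remark \ref{rem:aldous}). In general it exhibits self-organized criticality (Proposition \ref{prop:soc}). The restriction at $t=1$ is needed (Remark \ref{rem:line}).
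\end{rem}

In the planted $d$-ary tree, the root has one child and every other vertex has $d$ children. For $d=2$, it is shown in \cite{BKN} that the probability that the root edge is closed converges at rate $O(1/N)$. The same rate holds for the whole process, and it cannot be improved.

\begin{thm}\label{thm:rate}
For $d\ge2$ there is a constant $K=K(d)$ such that, on the planted $d$-ary tree,
\[
\Delta_N(S)\le K|S|^2/n(N)
\]
for every size function, every $N$, and every finite cluster $S$ containing the root edge. If size is measured by volume, so that $n(N)=N$, then also $\Delta_N(S)\ge1/(KN)$ for all large $N$.
\end{thm}

One may hope that the $N$-parameter process converges on every tree of bounded degree. This is false.

\begin{thm}\label{thm:counter}
There is a tree of bounded degree, obtained by attaching finite trees to the planted binary tree, with the following property. When size is measured by volume, the sequence $\PP_N(\text{the root edge never opens})$ has both $0$ and $1/4$ as accumulation points.
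\end{thm}

\begin{rem}
Condition \ref{it:hom} of Definition \ref{def:size} cannot simply be removed. If $s(C)$ is the largest generation met by $C$, the process converges to ordinary percolation. We do not know whether the polynomial bound on $s$ is needed for almost sure convergence on random trees.
\end{rem}

We close with some related work. The recursion from which $\PP_\infty$ is built is due to Aldous \cite{Aldous}; see \cite{AB} for the general framework. The associated distributional equation has many solutions, and R\'ath, Swart and Terpai \cite{RST} showed that on the binary tree only one of them gives frozen percolation. Mean-field models were studied by R\'ath \cite{Rath} and, with a size threshold, by Merle and Normand \cite{MN1,MN2}. The closest analogue of our multitype setting is the work of Yeo \cite{Yeo} on inhomogeneous random graphs, where criticality is also expressed through a Perron root. In the plane, the $N$-parameter process behaves quite differently \cite{BLN,Kiss}.

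Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. We study the probability that the root is still active at time $t$. In Section \ref{sub:large} we show that large active clusters are rare. In Section \ref{sub:averaged} we deduce that this probability converges after averaging over the tree, and in Section \ref{sub:quenched} we remove the average. The limit process is constructed in Section \ref{sub:limit}, and a coupling in Section \ref{sub:end} finishes the proof. Theorems \ref{thm:rate} and \ref{thm:counter} are proved in Sections \ref{sec:rate} and \ref{sec:counter}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Setting}

Let $|v|$ be the generation of a vertex $v$, and $T_v$ the subtree formed by $v$ and its descendants. For $w\ne o$, let $e_w$ be the edge joining $w$ to its parent, and $\tau_w$ its clock. For a cluster $C$, let $\partial C$ be the set of vertices outside $C$ whose parent is in $C$.

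We first check that the $N$-parameter process is well defined. Let $R$ bound the diameter of active clusters. Whether an edge opens is determined by the edges within distance $R$ that ring earlier. By K\"onig's lemma, it suffices to exclude an infinite sequence of edges with decreasing clocks and consecutive distances at most $R$. Partition $[0,1]$ into finitely many short intervals. For one of them, $H$, call $v$ \emph{$H$-marked} if some clock in the first $2R+2$ generations of $T_v$ lies in $H$. The clocks of a sequence as above eventually lie in one interval $H$, and by joining consecutive edges we find a downward ray of $H$-marked vertices. Now give $v$ as offspring its descendants $2R+2$ generations below if $v$ is $H$-marked, and no offspring otherwise. If $H$ is short enough, dominated convergence shows that the mean offspring number is at most $1/2$ for every type. So almost surely there is no such ray, and the clocks determine a unique process on $T$ and on each of its subtrees.

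Run the process on $T_v$ alone, and let $Y_v\in[0,1]\cup\{\infty\}$ be the time at which the cluster of $v$ freezes. Call $e_w$ \emph{admissible} if $\tau_w<Y_w$. Note that $\tau_w$ and $Y_w$ are independent. Let $D_v(t)$ be the cluster of $v$ in $T_v$ formed by the admissible edges that have rung by time $t$, and put
\[
M_v=\min\{Y_w:\ w\text{ is a child of }v,\ e_w\text{ is admissible}\},\qquad\min\emptyset=\infty .
\]
The central quantities are
\begin{equation}\label{eq:QbF}
Q_v(t)=\PP_N(Y_v>t),\qquad\beta_v(t)=1-\int_0^tQ_v,\qquad F_v(t)=\beta_v(t)+tQ_v(t).
\end{equation}
Thus $1-\beta_w(t)=\PP_N(\tau_w\le t,\ \tau_w<Y_w)$ and $1-F_w(t)=\PP_N(\tau_w<Y_w\le t)$. We add a superscript $N$ when needed. Part (b) of the next lemma is the formula used in \cite{BKN}.

\begin{lem}\label{lem:basic}
(a) We have $Y_v>t$ if and only if $D_v(t)$ is active. In that case $D_v(t)$ is the cluster of $v$ at time $t$ in the process on $T_v$. Moreover, $Y_v\le M_v$.

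(b) For every active cluster $C$ with top $v$,
\begin{equation}\label{eq:cluster}
\PP_N(D_v(t)=C)=t^{|C|}\prod_{w\in\partial C}\beta_w(t).
\end{equation}

(c) Let $Z_v$ be the freezing time of $v$ in the process on $T$. Then $Z_o=Y_o$, and almost surely, for each child $w$ of each vertex $v$,
\begin{equation}\label{eq:topdown}
e_w\text{ opens}\iff\tau_w<Y_w\text{ and }\tau_w\le Z_v,\qquad
Z_w=\begin{cases}Z_v&\text{if $e_w$ opens,}\\Y_w&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
As long as $e_w$ is closed, the evolution inside $T_w$ is that of the process on $T_w$. This gives (c), and shows that only admissible edges can open. Hence the cluster of $v$ is contained in $D_v(t)$, and is active if $D_v(t)$ is. Conversely, suppose that the cluster of $v$ is active at time $t$. By monotonicity, its vertices have been in active clusters throughout $[0,t]$. So every admissible edge that hangs from it and has rung is open, and the cluster equals $D_v(t)$. If a child $w$ has $\tau_w<Y_w\le t$, then $D_v(t)\supseteq D_w(t)$ is frozen. This proves (a).

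For (b), consider the event that all edges of $C$ have rung by time $t$, and that no $w\in\partial C$ has both $\tau_w\le t$ and $\tau_w<Y_w$. Its probability is the right-hand side of \eqref{eq:cluster}. On this event $D_x(t)\subseteq C$ for every vertex $x$ of $C$. Hence $Y_x>t$, and all edges of $C$ are admissible. So this event is $\{D_v(t)=C\}$.
\end{proof}

By (a) and the independence of the subtrees,
\begin{equation}\label{eq:rec}
Q_v=\prod_{w\text{ child of }v}F_w-\delta_v,\qquad\text{where }\delta_v(t)=\PP_N(Y_v\le t<M_v).
\end{equation}

\begin{rem}\label{rem:line}
On the half-line with size measured by volume, \eqref{eq:cluster} gives $Q_o=-\beta_o'=\beta_o\sum_{k<N}t^k$. Hence $Q_o(1)=N\exp(-\sum_{k=1}^N1/k)$, which has a positive limit, although every edge opens under $\PP_\infty$. So \eqref{eq:main2} can fail at $t=1$ when there is a singular class.
\end{rem}

Let $\bE_i$ denote expectation over the tree when the root has type $i$. Let $\phi=(\phi_i)_{i\in I}$ be the offspring generating function. Since the means are finite, the Jacobian $\phi'$ is continuous on $[0,1]^I$. Its entries are non-negative and non-decreasing in each variable. Define vectors $q,b,f$ by
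\[
q_i=\bE_iQ_o,\qquad b_i=\bE_i\beta_o,\qquad f_i=\bE_iF_o .
\]
Inequalities between vectors or matrices are entrywise, a scalar added to a vector is added to each entry, $|\cdot|$ is the maximum norm, and $\rho$ is the spectral radius.

The types \emph{below} a class $A$ are those outside $A$ that can occur among its descendants. The vector $\phi_A=(\phi_i)_{i\in A}$ depends only on the coordinates in or below $A$. For $z$ with positive entries, the block $\phi'_{AA}(z)$ is irreducible, where we count every $1\times1$ matrix as irreducible. We use the Perron--Frobenius theorem \cite[Chapter 1]{Seneta} in the following form. The spectral radius of an irreducible non-negative matrix is a simple eigenvalue with positive left and right eigenvectors. No other eigenvalue has a non-negative eigenvector. The spectral radius decreases strictly when a positive entry is lowered to a smaller non-negative value.

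\subsection{Large active clusters are rare}\label{sub:large}

In Sections \ref{sub:large}--\ref{sub:quenched} we fix $t_0\in(0,1)$ and work on $[0,t_0]$. We let $n$ be a sufficiently large integer such that all clusters of volume less than $n$ are active. Positive constants $K,c$ may change from line to line, and depend only on $t_0$ and $\phi$. A function of $t$ is \emph{negligible} if it is bounded by $K$ and its norm in $L^1[0,t_0]$ is at most $Kn^{-c}$.

We discount large clusters as follows. Put $y=1-n^{-1/2}$ and
\[
g_i(t)=\bE_i\EE_N\big[y^{|D_o(t)|};\,Y_o>t\big],\qquad\zeta(t)=b(t)+tyg(t).
\]
Give a child $w$ of $o$ the weight $1$ if $e_w\notin D_o(t)$, and the weight $y^{1+|D_w(t)|}\mathbf{1}\{Y_w>t\}$ otherwise. This weight is non-increasing in $t$, and its mean is $\zeta_j(t)$ if $w$ has type $j$. So $\zeta$, like $g$, is non-increasing, and $1-t_0\le\zeta\le f\le1$. Both $g$ and $\zeta$ are continuous, because the clocks have no atoms. The product of the weights is $y^{|D_o(t)|}\mathbf{1}\{M_o>t\}$, and $Y_o\le t$ implies $|D_o(t)|\ge n$. Therefore
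\begin{equation}\label{eq:g}
g\le\phi(\zeta)\le g+y^n,\qquad y^n\le e^{-\sqrt n}.
\end{equation}

\begin{lem}\label{lem:sub}
For $t\le t_0$ we have $\rho\big(t\phi'(\zeta(t))\big)\le1+Kn^{-1/2}$.
\end{lem}

\begin{proof}
We may assume that $t\ge h:=1/n$. Let $a=\zeta(t-h)-\zeta(t)\ge0$ and $B=y(t-h)\phi'(\zeta(t))$. By \eqref{eq:g} and the monotonicity of $\phi'$,
\[
a=\int_{t-h}^tq-hyg(t)+y(t-h)\big(g(t-h)-g(t)\big)\ \ge\ h(1-y)g(t)+Ba-y^n .
\]
Considering the event that no edge at the root has rung, we get $g(t)\ge\phi((1-t_0)\one)\ge c$. Thus every entry of $a-Ba$ is positive, and so $\rho(B)\le1$. Since $t-y(t-h)\le2n^{-1/2}$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:inverse}
There is $\kappa>0$ with the following property. If $t\le1$, $z\in[1-t_0,1]^I$, $\rho(t\phi'(z))\le1+\kappa$, and $P$ is a non-empty proper subset of a class, then $\mathrm{Id}-t\phi'_{PP}(z)$ has an inverse with entries in $[0,K]$.
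\end{lem}

\begin{proof}
Let $A$ be the class. By irreducibility and compactness, $\rho(\phi'_{PP}(z))\le(1-c)\rho(\phi'_{AA}(z))$. For small $\kappa$, the matrices $t\phi'_{PP}(z)$ therefore form a compact set on which $\rho<1$. Their Neumann series are non-negative and uniformly bounded.
\end{proof}

The next lemma says that the effect of the discount is at most that of a small shift in time.

\begin{lem}\label{lem:shift}
There is $c\in(0,1/2]$ such that, with $h=n^{-c}$ and for $h\le t\le t_0$,
\begin{equation}\label{eq:shift}
q(t)\le g(t-h)+Kh,\qquad f(t)\le\zeta(t-h)+Kh .
\end{equation}
\end{lem}

\begin{proof}
In each coordinate, the first inequality implies the second, and both persist when $c$ is decreased. We use induction over the classes. Fix a class $A$, and suppose that \eqref{eq:shift} holds below $A$ with $\eps=n^{-c}$ in place of $h$. (If there are no types below $A$, take $c=1/2$.) Put
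\[
h=\sqrt\eps,\qquad z=\zeta(t-h),\qquad\gamma=q(t)-\phi(z).
\]
By \eqref{eq:g}, it suffices to show that $\gamma_k\le Kh$ for each $k\in A$. We do so by using a small perturbation of $z$ as an upper barrier for $f(t)$.

We have $b(t)\le b(t-h)-hq(t)$, and \eqref{eq:g} gives $b(t-h)+(t-h)\phi(z)\le z+2\eps$. Hence
\begin{equation}\label{eq:barrier}
b(t)+t\phi(z)\le z+2\eps-h\gamma,\qquad f(t)\le z+2\eps+(t-h)\gamma .
\end{equation}
So there is a constant $K_0$ with $f_j(t)\le z_j+K_0\eps$ whenever $j$ is below $A$, or $j\in A$ and $\gamma_j<0$. Let $m$ be the largest row sum of $\phi'(\one)$. Fix $k\in A$, and set
\[
P=\{i\in A\setminus\{k\}:\gamma_i\ge0\},\qquad p=(mK_0+3)\,\eps\,\big(\mathrm{Id}-t\phi'_{PP}(z)\big)^{-1}\one ,
\]
where $p$ is omitted if $P$ is empty. Define $z^*$ by $z^*_k=z_k$, by $z^*_i=(z_i+p_i)\wedge1$ for $i\in P$, and by $z^*_j=(z_j+K_0\eps)\wedge1$ for all other $j$. By Lemmas \ref{lem:sub} and \ref{lem:inverse}, $0\le z^*-z\le K_1\eps$ for a constant $K_1$.

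Suppose that $\gamma_k>(2+mK_1)h$. By \eqref{eq:barrier} and the uniform continuity of $\phi'$,
\begin{align*}
b_i(t)+t\phi_i(z^*)&\le z_i+2\eps+(t\phi'_{PP}(z)p)_i+mK_0\eps+o(\eps)\le z_i+p_i\qquad(i\in P),\\
b_k(t)+t\phi_k(z^*)&\le z_k+2\eps-h\gamma_k+mK_1\eps\le z_k .
\end{align*}
Let $q^{(l)}$ be the vector of averaged probabilities that $D_o(t)$ is active and has height less than $l$, and put $f^{(l)}=b(t)+tq^{(l)}$. Then $f^{(0)}=b(t)\le z$ and $f^{(l)}\uparrow f(t)\le1$. Splitting the cluster at the root gives $f^{(l+1)}\le b(t)+t\phi(f^{(l)})$. By induction on $l$, we obtain $f^{(l)}\le z^*$ in all coordinates in or below $A$. Indeed, in $P\cup\{k\}$ this follows from the last display, and in the remaining coordinates it holds already for $f(t)$. Consequently
\[
q_k(t)\le\phi_k(f(t))\le\phi_k(z^*)\le\phi_k(z)+mK_1\eps ,
\]
which contradicts the assumption on $\gamma_k$.
\end{proof}

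Since $g\le q$ and $g$ is monotone, integrating \eqref{eq:shift} shows that $q-g$ is negligible. Put
\[
\lambda_v(t)=\PP_N\big(Y_v>t,\ |D_v(t)|\ge\sqrt n\big).
\]
We have $(1-e^{-1})\bE_i\lambda_o\le q_i-g_i$ and $\bE_i\delta_o=\phi_i(f)-q_i$. Using \eqref{eq:g}, we conclude that
\begin{equation}\label{eq:negl}
q-g,\quad f-\zeta,\quad q-\phi(\zeta),\quad\bE_i\delta_o,\quad\bE_i\lambda_o\qquad\text{are negligible.}
\end{equation}
Moreover, Lemmas \ref{lem:sub} and \ref{lem:shift} and the uniform continuity of $\rho(\phi'(\cdot))$ give
\begin{equation}\label{eq:subf}
\sup_{t\le t_0}\rho\big(t\phi'(f(t))\big)\le1+o(1)\qquad(n\to\infty).
\end{equation}

\subsection{Convergence of the averages}\label{sub:averaged}

Consider a second choice of size function and parameter, for which all clusters of volume less than $n$ are again active. We mark its quantities with a tilde.

\begin{prop}\label{prop:averaged}
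The function $q-\tilde q$ is negligible.
\end{prop}

Near criticality, the solution $\zeta$ of $\zeta=b+t\phi(\zeta)$ is not a Lipschitz function of $b$, so Gronwall's lemma does not apply directly. We show that the singular contribution has a favourable sign in a suitable time-dependent inner product.

\begin{proof}
We again use induction over the classes. Fix $A$, and assume the claim for the types $j$ below $A$. By \eqref{eq:QbF} and \eqref{eq:negl}, $\zeta_j-\tilde\zeta_j$ is then negligible for these $j$. Put $\alpha=(b-\tilde b)_A$ and $u=(\zeta-\tilde\zeta)_A$. For $a\in[0,1]$, let $z^a$ equal $a\zeta+(1-a)\tilde\zeta$ on $A$ and $\zeta\wedge\tilde\zeta$ elsewhere, and set
\[
J(t)=\int_0^1\phi'_{AA}(z^a(t))\,da,\qquad\text{so that}\qquad Ju=\phi_A(z^1)-\phi_A(z^0).
\]
Let $\hat t=t/(1+Kn^{-1/2})$, with $K$ from Lemma \ref{lem:sub}. Then $\hat t\phi'(\zeta)$ and $\hat t\phi'(\tilde\zeta)$ have spectral radius at most $1$. By \eqref{eq:negl}, there are negligible functions $\eps_1,\eps_2$ with
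\begin{equation}\label{eq:system}
\alpha'=-Ju+\eps_1,\qquad u=\alpha+\hat tJu+\eps_2 .
\end{equation}

Let $\ell,r$ be the left and right Perron vectors of $J(t)$, each with sum $1$. Put $\pi_i=\ell_i/r_i$ and $\langle x,x'\rangle=\sum_i\pi_ix_ix'_i$. By Cauchy--Schwarz, $(Jx)_i^2\le\rho(J)r_i\sum_jJ_{ij}x_j^2/r_j$. Summing over $i$ gives Schur's bound
\begin{equation}\label{eq:schur}
\langle Jx,Jx\rangle\le\rho(J)^2\langle x,x\rangle .
\end{equation}
The matrices between $\phi'_{AA}((1-t_0)\one)$ and $\phi'_{AA}(\one)$ form a compact convex set of irreducible matrices. On this set the Perron vectors are positive and Lipschitz, because the Perron root is simple. The entries of $J(t)$ are continuous and non-increasing in $t$. It follows that each $\pi_i$ is continuous, takes values in $[c,K]$, and has total variation at most $K$.

We claim that
\begin{equation}\label{eq:onesided}
-\langle\alpha,Ju\rangle\le K\big(|\alpha|^2+|\eps_2|\big).
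\end{equation}
This is clear whenever $|u|\le K(|\alpha|+|\eps_2|)$. Let $t_1>0$ be such that the row sums of $t_1\phi'(\one)$ are at most $1/2$. There are three cases.

\emph{Case 1: $\hat t\le t_1$.} Then \eqref{eq:system} gives $|u|\le2(|\alpha|+|\eps_2|)$.

\emph{Case 2: neither $P=\{i:u_i>0\}$ nor $\{i:u_i<0\}$ is all of $A$.} We have
\[
Ju\le\phi_A(z^1)-\phi_A(\zeta\wedge\tilde\zeta)\le\phi'_{AA}(\zeta)u^+ .
\]
Thus $u_P\le|\alpha|+|\eps_2|+\hat t\phi'_{PP}(\zeta)u_P$, and Lemma \ref{lem:inverse} gives $|u^+|\le K(|\alpha|+|\eps_2|)$. By symmetry, the same bound holds for $u^-$.

\emph{Case 3: $\hat t>t_1$, and the entries of $u$ are all positive or all negative.} Say they are positive. Then $J\le\phi'_{AA}(\zeta)$, so $\rho(\hat tJ)\le1$. By \eqref{eq:schur}, $x=\hat tJu$ satisfies $\langle x,x\rangle\le\langle u,u\rangle$. Since $u=x+\alpha+\eps_2$, this reads
\[
-2\langle x,\alpha+\eps_2\rangle\le\langle\alpha+\eps_2,\alpha+\eps_2\rangle .
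\]
All these vectors are bounded and $\hat t>t_1$, so \eqref{eq:onesided} follows.

Now let $V=\langle\alpha,\alpha\rangle$. Then $V(0)=0$, and by \eqref{eq:system} and \eqref{eq:onesided},
\[
dV\le KV\Big(dt+\sum_i|d\pi_i|\Big)+K(|\eps_1|+|\eps_2|)\,dt .
\]
The measure in parentheses has no atoms and has mass at most $K$. Gronwall's lemma gives $\sup|\alpha|\le\eta^2$, with $\eta=Kn^{-c}$. Finally, for $i\in A$ and $t\ge\eta$, monotonicity yields
\[
q_i(t)\le\frac1\eta\int_{t-\eta}^tq_i\le\tilde q_i(t-\eta)+2\eta .
\]
Hence $\int_0^{t_0}(q_i-\tilde q_i)^+\le4\eta$, and the same holds with the roles exchanged.
\end{proof}

\subsection{Convergence for a given tree}\label{sub:quenched}

We use the norm $\|\psi\|=\int_0^{t_0}e^{-\mu t}|\psi(t)|\,dt$, where $\mu$ is a large constant. It satisfies $\|\int_0^\cdot\psi\|\le\|\psi\|/\mu$. Let $\theta\in[t_0+1/\mu,1)$. Suppose that two families of $[0,1]$-valued functions satisfy the relations between $Q,\beta,F,\delta$ in \eqref{eq:QbF} and \eqref{eq:rec} up to generation $L$. Then $\|F_w-\tilde F_w\|\le\theta\|Q_w-\tilde Q_w\|$, and iteration gives
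\begin{equation}\label{eq:iterate}
\|Q_o-\tilde Q_o\|\le\theta^L\sum_{|w|=L}\|Q_w-\tilde Q_w\|+\sum_{|v|<L}\theta^{|v|}\|\delta_v-\tilde\delta_v\| .
\end{equation}

\begin{prop}\label{prop:quenched}
In the setting of Proposition \ref{prop:averaged}, $\bE_i\|Q_o-\tilde Q_o\|\le Kn^{-c}$.
\end{prop}

\begin{proof}
Let $\cF_L$ be generated by the first $L$ generations of $T$, with their types. Put
\[
\sigma_{L,i}(t)^2=\bE_i\operatorname{Var}(Q_o(t)\mid\cF_L),\qquad W_{L,i}(t)=\bE_i\operatorname{Var}(F_o(t)\mid\cF_L).
\]
Minkowski's inequality gives $W_{L,i}(t)^{1/2}\le t\sigma_{L,i}(t)+\int_0^t\sigma_{L,i}$. Let $a_j=\bE_j[F_o^2]\le f_j$. By the independence of the subtrees, the mean conditional variance of $\prod_{|w|=1}F_w$ given $\cF_{L+1}$ equals $\phi_i(a)-\phi_i(a-W_L)$. So \eqref{eq:rec} implies
\[
\sigma_{L+1,i}\le\big(\phi'(f)W_L\big)_i^{1/2}+(\bE_i\delta_o)^{1/2}.
\]
By \eqref{eq:subf}, the spectral radius of $B(t)=t_0^{-1/2}t^2\phi'(f(t))$ is at most $t_0^{1/2}+o(1)$. Hence $p(t)=\sum_{k\ge0}B(t)^k\one$ satisfies $1\le p\le K$ and $t^2\phi'(f)p\le t_0^{1/2}p$. For $\psi_L=\max_i\sigma_{L,i}/\sqrt{p_i}$ we obtain
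\[
\psi_{L+1}(t)\le t_0^{1/4}\psi_L(t)+K\int_0^t\psi_L+\max_i(\bE_i\delta_o(t))^{1/2}.
\]
Here $K$ does not depend on $\mu$. We now fix $\mu$ and $\theta$ so that also $t_0^{1/4}+K/\mu\le\theta<1$. By \eqref{eq:negl}, $\|\psi_L\|\le\theta^L+Kn^{-c}$. Therefore
\[
\bE_i\big\|Q_o-\bE_i[Q_o\mid\cF_L]\big\|\le K\theta^L+Kn^{-c},
\]
and the same bound holds for $\tilde Q_o$.

By conditional independence, the conditional expectations of $Q_v,\beta_v,F_v,\delta_v$ given $\cF_L$ still satisfy \eqref{eq:QbF} and \eqref{eq:rec} up to generation $L$. At a vertex $w$ of generation $L$ and type $j$, the conditional expectation of $Q_w$ is $q_j$. We apply \eqref{eq:iterate} to these conditional expectations, and use Proposition \ref{prop:averaged} and \eqref{eq:negl}. This gives
\[
\bE_i\|Q_o-\tilde Q_o\|\le K\theta^L+K^{L+1}n^{-c}.
\]
It remains to take $L=\lfloor c'\log n\rfloor$ with $c'>0$ small.
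\end{proof}

Since $t_0$ is arbitrary, $Q_v^N$ is a Cauchy sequence in mean, with values in $L^1[0,1]$. Its limit $Q_v^\infty$ is a function of $T_v$ and does not depend on $s$. Proposition \ref{prop:quenched} remains valid with $Q_o^\infty$ in place of $\tilde Q_o$. We choose $Q_v^\infty$ non-increasing and right-continuous, with $Q_v^\infty(1)=Q_v^\infty(1-)$. If $v$ has $k$ children, then $Q_v^\infty(t)\ge(1-t)^k$, so $Q_v^\infty(0)=1$. Define $\beta_v^\infty$ and $F_v^\infty$ by \eqref{eq:QbF}, and let $q^\infty,b^\infty,f^\infty$ be the averages. By \eqref{eq:rec} and \eqref{eq:negl}, almost surely
\begin{equation}\label{eq:reclimit}
Q_v^\infty=\prod_{w\text{ child of }v}F_w^\infty\qquad\text{on }[0,1],\text{ for all }v.
\end{equation}

\begin{prop}\label{prop:as}
If $s(C)\le K(1+|C|)^K$ for some $K$, then almost surely $Q_v^N\to Q_v^\infty$ in $L^1[0,1]$ for all $v$.
\end{prop}

\begin{proof}
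It suffices to treat $v=o$ and the norm $\|\cdot\|$. In this proof, constants may depend on $s$. By the assumption on $s$, we may take $n=\lfloor N^c\rfloor$.

Fix $L\ge1$ and condition on $\cF_L$. Let $|v|<L$, and suppose that $Y_v\le t<M_v$. Then $|D_v(t)|\ge n$. Once $N$ is large in terms of $\cF_L$, the cluster $D_v(t)$ must therefore contain a vertex $w$ of generation $L$ with $|D_w(t)|\ge\sqrt n$. By Lemma \ref{lem:basic}(a), $Y$ does not decrease along downward paths of admissible edges, so $Y_w\ge M_v>t$. All edges between $v$ and $w$ have rung, and hence
\[
\delta_v(t)\le t^{L-|v|}\sum_{w\in T_v,\ |w|=L}\lambda_w(t).
\]
Together with \eqref{eq:iterate} and \eqref{eq:reclimit}, this yields
\[
\|Q_o^N-Q_o^\infty\|\le L\theta^L\sum_{|w|=L}X_w^N,\qquad X_w^N=\|Q_w^N-Q_w^\infty\|+\|\lambda_w\|\le2 .
\]
Given $\cF_L$, the variables $X_w^N$, $|w|=L$, are independent with means at most $KN^{-c}$. Fix an integer $k>2/c$. The conditional probability that at least $k$ of them exceed $N^{-c/2}$ is $O(N^{-kc/2})$, which is summable. By the Borel--Cantelli lemma, $\limsup_N\|Q_o^N-Q_o^\infty\|\le2kL\theta^L$ almost surely. As $k$ does not depend on $L$, we can let $L\to\infty$.
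\end{proof}

\subsection{The limit process}\label{sub:limit}

Let $\Sigma_v(t)=\sum_Ct^{|C|}\prod_{w\in\partial C}\beta_w^\infty(t)$, where $C$ ranges over all finite clusters with top $v$.

\begin{lem}\label{lem:minimal}
Let $t\in(0,1)$, or let $t=1$ and assume that no class is singular. Then almost surely $\Sigma_v(t)=Q_v^\infty(t)=Q_v^\infty(t-)$ for all $v$.
\end{lem}

\begin{proof}
Splitting a cluster at its top gives $\Sigma_v=\prod_w(\beta_w^\infty+t\Sigma_w)$, where $w$ runs over the children of $v$. Induction on the height of the clusters, using \eqref{eq:reclimit}, gives $\Sigma_v\le Q_v^\infty$. Put $z_i=b_i^\infty(t)+t\bE_i\Sigma_o(t)$ and $\bar z=f^\infty(t-)$. Then $z\le\bar z$, and we must show equality. Both vectors are fixed points of $x\mapsto b^\infty(t)+t\phi(x)$. Passing to the limit in \eqref{eq:subf} at continuity points of $f^\infty$, and then taking left limits, we get $\rho(t\phi'(\bar z))\le1$. All entries of $\bar z$ are positive, since $b_i^\infty(t)=0$ forces $q_i^\infty\equiv1$.

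If $z\ne\bar z$, choose a class $A$ such that $u=(\bar z-z)_A\ne0$, while $z$ and $\bar z$ agree below $A$. Then $u=tJu$, where
\[
J=\int_0^1\phi'_{AA}\big(z+a(\bar z-z)\big)\,da\le\phi'_{AA}(\bar z)
\]
is irreducible. By Perron--Frobenius, all entries of $u$ are positive, $\rho(tJ)=1$, and $J=\phi'_{AA}(\bar z)$. Thus $\phi'_{AA}$ is constant along the segment, so a vertex with type in $A$ never has two children with types in $A$. The $i$th row sum of $J$ is then at most the probability that a vertex of type $i$ has one such child. Now $\rho(tJ)=1$ forces $t=1$ and $A$ to be singular, a contradiction.
\end{proof}

We now construct $\PP_\infty$, following \cite{Aldous}. Given $T$ and $L$, take independent variables $Y_w\in(0,1)\cup\{\infty\}$, $|w|=L$, with tails $Q_w^\infty$, independent of the clocks in $S_L$. Define $Y_v=M_v$ recursively for $|v|<L$. By \eqref{eq:reclimit} these laws are consistent in $L$, so Kolmogorov's theorem gives a family $(\tau_v,Y_v)$ on all of $T$. Set $Z_o=Y_o$, and use \eqref{eq:topdown} as the \emph{definition} of $Z$ and of the edges that open. Define $D_v(t)$ as before.

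\begin{lem}\label{lem:process}
For almost every $T$, this is a frozen percolation process. For every finite cluster $C$ containing $o$, we have $\PP_\infty(\cC_t=C)=t^{|C|}\prod_{w\in\partial C}\beta_w^\infty(t)$.
\end{lem}

\begin{proof}
If $Y_v<\infty$, the recursion produces a ray of admissible edges from $v$ along which $Y$ is constant. So $D_v(Y_v)$ is infinite. Formula \eqref{eq:cluster} holds under $\PP_\infty$ for all finite $C$. Indeed, on the event considered in its proof, the recursion shows from the bottom up that $Y_x>t$ for all vertices $x$ of $C$. By Lemma \ref{lem:minimal}, for rational $t<1$,
\[
\PP_\infty(D_v(t)\text{ is finite})=\Sigma_v(t)=\PP_\infty(Y_v>t).
\]
The first event is contained in the second. Hence, almost surely, $D_v(t)$ is finite for all $t<Y_v\wedge1$.

By \eqref{eq:topdown}, $Z$ is constant on each final cluster, and $Z_v\le Y_v$ by induction from the root. Let $x$ be any vertex. If $t<Z_x\wedge1$ and $v$ is the top of the cluster of $x$ at time $t$, then $Y_v\ge Z_v=Z_x>t$. So this cluster, being contained in $D_v(t)$, is finite. If $Z_x<\infty$ and $v$ is the top of the final cluster of $x$, then $Z_x=Y_v$, and the cluster of $x$ at time $Z_x$ is the infinite cluster $D_v(Y_v)$. Thus, before time $1$, the cluster of $x$ is infinite exactly from time $Z_x$ on.

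A finite $Z_x$ equals $Y_w$ for vertices $w$ of arbitrarily high generation, so almost surely it differs from every clock. The rule \eqref{eq:topdown} now says that an edge opens precisely when both its endpoints lie in finite clusters as it rings. Finally, $\cC_t=D_o(t\wedge Y_o)$, which gives the formula.
\end{proof}

The next proposition shows that the limit stays critical once it has become critical.

\begin{prop}\label{prop:soc}
For $t<1$ we have $\rho\big(t\phi'(f^\infty(t))\big)=\min\{1,\ t\rho(\phi'(\one))\}$.
\end{prop}

\begin{proof}
We omit the superscript $\infty$. By Lemma \ref{lem:minimal} and its proof, $R(t)=\rho(\phi'(f(t)))$ is continuous on $[0,1)$, and $tR(t)\le1$. For $t<t'$,
\[
0\le f(t)-f(t')\le t'\big(q(t)-q(t')\big)\le t'\phi'(f(t))\big(f(t)-f(t')\big).
\]
So $f(t')=f(t)$ if $t'R(t)<1$, and $R$ is locally constant on the set $\{t:tR(t)<1\}$. If a component of this set had a left endpoint $a>0$, then $tR(t)=t/a>1$ on that component, which is absurd. The set is therefore an interval starting at $0$, on which $R=R(0)$.
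\end{proof}

\begin{rem}\label{rem:aldous}
For a single type with mean $m>1$, we get $f^\infty(t)=(\phi')^{-1}(1/t)$ for $t\ge1/m$. In particular, if every vertex of $T_v$ has $d$ children, then
\begin{equation}\label{eq:aldous}
F_v^\infty(t)=\min\{1,(dt)^{-1/(d-1)}\},
\end{equation}
which is the law used in \cite{Aldous}. Aldous opens $e_w$ when $\tau_w<Y_w\wedge Y'_w$, where $Y'_w$ is given by the same recursion in $T\setminus T_w$, rooted at the parent $v$ of $w$. Induction from the root shows that $Z_v=Y_w\wedge Y'_w$ if $e_w$ is admissible, and $Z_v=Y'_w$ otherwise. So his rule agrees with \eqref{eq:topdown}.
\end{rem}

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sub:end}

\begin{lem}\label{lem:coupling}
Let $S$ be a finite cluster containing $o$, and let $\bar S$ be the set of vertices other than $o$ in $S$ or $\partial S$. Then, with $v$ ranging over the vertices of $S$,
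\[
\Delta_N(S)\le\#\bar S\sum_{x\in\partial S}\int_0^1|Q_x^N-Q_x^\infty|+\sum_{v}\sum_{w\in\bar S}\int_0^1\min\{1,\delta_v^N/\beta_w^N\}.
\]
\end{lem}

\begin{proof}
Use the same clocks $\tau_w$, $w\in\bar S$, in both processes. Couple $Y_x^N$ and $Y_x^\infty$ monotonically, independently for different $x\in\partial S$ and independently of these clocks. For a time $a$, let $[a]=\{w\in\bar S:\tau_w\le a\}$. Suppose that
\begin{equation}\label{eq:good}
[Y_x^N]=[Y_x^\infty]\text{ for all }x\in\partial S,\qquad[Y_v^N]=[M_v^N]\text{ for all vertices $v$ of }S.
\end{equation}
Induction towards the root gives $[Y_v^N]=[Y_v^\infty]$ throughout $S$. By \eqref{eq:topdown}, the same edges of $S$ then open in both processes. The first term in the lemma bounds the probability that the first half of \eqref{eq:good} fails.

It remains to bound $\PP_N(Y_v<\tau_w\le M_v)$. If $w$ is not a strict descendant of $v$, this equals $\int_0^1\delta_v$ by independence. Otherwise, let $E_t=\{Y_v<t\le M_v\}$, and let $E_t'$ be the same event for the tree $T\setminus T_w$. Let $B_t$ be the event that $\tau_w\ge t$ or $e_w$ is not admissible. On $B_t$, the edge $e_w$ stays closed before time $t$ in the process on $T_x$, for every ancestor $x$ of $w$. Hence $E_t$ and $E_t'$ coincide on $B_t$, and in particular when $\tau_w=t$. Since $E_t'$ does not depend on $\tau_w$ or on the clocks of $T_w$,
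\[
\PP_N(Y_v<\tau_w\le M_v)=\int_0^1\PP_N(E_t')\,dt,\qquad\beta_w(t)\,\PP_N(E_t')\le\PP_N(E_t).
\]
As $\PP_N(E_t)=\delta_v(t)$ for almost every $t$, the lemma follows.
\end{proof}

Suppose that, along some sequence of parameters, almost surely $Q_v^N\to Q_v^\infty$ in $L^1[0,1]$ for all $v$. By \eqref{eq:rec} and \eqref{eq:reclimit}, $\delta_v^N\to0$ in $L^1[0,1]$. Since $\beta_w^N(t)\ge1-t$, Lemma \ref{lem:coupling} gives \eqref{eq:main1} along this sequence.

Next, $\beta_v^N\to\beta_v^\infty$ uniformly, and each finite cluster is eventually active. So by Lemmas \ref{lem:basic} and \ref{lem:process}, each term in \eqref{eq:main2} tends to $0$. The case $t=0$ is trivial. For $t>0$, monotonicity and Lemma \ref{lem:minimal} give
\[
\limsup_N\PP_N(\cC_t\text{ is active})=\limsup_NQ_o^N(t)\le Q_o^\infty(t-)=\sum_{C\text{ finite}}\PP_\infty(\cC_t=C).
\]
Fatou's and Scheff\'e's lemmas now give \eqref{eq:main2} along the sequence.

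By Proposition \ref{prop:quenched}, every sequence of parameters has a subsequence to which this argument applies, which proves convergence in probability. If $s$ is polynomially bounded, Proposition \ref{prop:as} shows that the argument applies to the full sequence. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Let $n=n(N)$; we may assume that $n\ge1$. Constants now depend only on $d$. Write $Q,\beta,F,\delta$ for the functions attached to any vertex other than $o$. By Lemma \ref{lem:coupling}, the upper bound follows from
\begin{equation}\label{eq:three}
\beta\ge c,\qquad\delta\le K/n,\qquad\delta_o\le K/n,\qquad\int_0^1|Q-Q^\infty|\le K/n .
\end{equation}

We start from the differential equation of \cite{BKN}. Let $U(x)=\sum_Cx^{|C|+1}$, where the sum is over the finitely many active clusters with a given top other than $o$. Put $x(t)=t\beta(t)^{d-1}$. Since $\#\partial C=d+(d-1)|C|$, formula \eqref{eq:cluster} gives
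\begin{equation}\label{eq:ode}
tQ=\beta U(x),\qquad tx'=x\big(1-(d-1)U(x)\big).
\end{equation}
Let $u_*=1/(d-1)$. The positive root of $U=u_*$ is a constant solution of this equation, and $x(0)=0$. By uniqueness for $t>0$, we have $U(x(t))<u_*$ for all $t$, and $x$ is increasing. With $x_*=(d-1)^{d-1}/d^d$, it follows that
\[
\beta(1)^{d-1}=x(1)\ge x(1/d)\ge\tfrac1d\big(1-\tfrac1d\big)^{d-1}=x_* .
\]
This proves the first bound in \eqref{eq:three}.

The number of clusters of volume $k$ with a given top is the Fuss--Catalan number $c_k=\frac1{k+1}\binom{d(k+1)}{k}$. The series $U_\infty(x)=\sum_kc_kx^{k+1}$ satisfies $U_\infty=x(1+U_\infty)^d$ and $U_\infty(x_*)=u_*$. By Stirling's formula, $c_kx_*^k\asymp(k+1)^{-3/2}$. For $U_n(x)=\sum_{k<n}c_kx^{k+1}$ we deduce
\begin{equation}\label{eq:Un}
u_*-U_n(x_*)\asymp n^{-1/2},\qquad U_n'(x)\asymp n^{1/2}\quad\text{for }x_*\le x\le x_*+1/n .
\end{equation}
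By convexity, the positive root $x_n$ of $U_n=u_*$ satisfies $x_n\le x_*+K/n$. Since $U_n\le U$, we have $x(t)\le x_n$.

We turn to $\delta$. By \eqref{eq:rec} and \eqref{eq:ode},
\[
\delta=\beta^dH_x(U(x)),\qquad\text{where }H_x(u)=(1+u)^d-u/x .
\]
The function $H_x$ is convex and $U_n(x)\le U(x)\le u_*$, so $H_x(U(x))\le\max\{H_x(U_n(x)),H_x(u_*)\}$. Both terms in the maximum are non-decreasing in $x$. For the second this is clear. The first is a polynomial in $x$ with non-negative coefficients, as one sees by splitting clusters at the top. At $x=x_n$ the two terms agree, and therefore
\[
\delta\le H_{x_n}(u_*)=u_*\big(x_*^{-1}-x_n^{-1}\big)\le K/n .
\]
For $v\ne o$, the probability that $d-1$ given edges from $v$ to its children are absent from $D_v(t)$ is $\beta(t)^{d-1}$. Conditionally on this, homogeneity shows that the event $\{Y_v\le t<M_v\}$ has probability $\delta_o(t)$. So $\delta_o\le\delta/\beta^{d-1}\le K/n$.

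For $t\ge1/d$, \eqref{eq:aldous} gives $t(\beta^\infty)^{d-1}=x_*$ and $tQ^\infty=u_*\beta^\infty$. Since $x(t)\le x_n$, we get $\beta\le\beta^\infty+K/n$ and $Q\le u_*\beta/t\le Q^\infty+K/n$ in this range. For $t\le1/d$ we have $Q\le1=Q^\infty$. Hence
\[
\int_0^1|Q-Q^\infty|=\beta(1)-\beta^\infty(1)+2\int_0^1(Q-Q^\infty)^+\le K/n ,
\]
which completes the proof of \eqref{eq:three}.

For the lower bound, let size be measured by volume, so that $U=U_N$. By \eqref{eq:Un}, there is $c>0$ such that $u_*-U_N(x)\ge cN^{-1/2}$ for $x\le x_*+c/N$. Suppose that $x(1)\le x_*+c/N$. Then \eqref{eq:ode} gives $x'\ge cx_*N^{-1/2}$ on $[1/d,1]$. As $x(1/d)\ge x_*$, this is impossible for large $N$. So $x(1)>x_*+c/N$, and $\beta(1)-\beta^\infty(1)\ge1/(KN)$. The left-hand side is the difference between the two probabilities that the root edge never opens, and so it is at most $\Delta_N(S)$. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

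Size is now measured by volume. Call a tree \emph{decorated} if it is obtained from the planted binary tree by attaching finitely many finite trees at vertices other than $o$, and all its degrees are at most $53$. Let $v_1$ be the child of $o$, and let $p_N(T)=\beta_{v_1}^N(1)$ be the probability that the root edge never opens.

A decorated tree has finitely many cone types, and $F_w^\infty\equiv1$ when $T_w$ is finite. By \eqref{eq:reclimit} and \eqref{eq:aldous}, the attached trees do not affect the limit at the binary vertices, so
\begin{equation}\label{eq:quarter}
p_N(T)\to1/4\qquad\text{for every decorated tree }T.
\end{equation}
We shall attach trees that, for one particular $N$, freeze early and so cut the root off from the rest of the tree. Let $H_j$ be the complete $50$-ary tree of height $j$.

\begin{lem}\label{lem:gadget}
Fix $h$, let $m$ be large, and put $N=m10^m$. If $T_w=H_j$ with $m-h\le j\le m$, then $\PP_N(\tau_w<Y_w\le2/5)\ge1/10$.
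\end{lem}

\begin{proof}
Let $B$ be the cluster of $w$ in $T_w$ formed by all edges with clock at most $1/5$. Its mean volume is at most $2\cdot10^m$, so $\PP_N(|B|\ge N)\le2/m$.

Put $k=\lfloor m/2\rfloor$. Let $W$ be the number of leaves whose path from $w$ has clocks at most $1/5$ on its first $j-k$ edges, and at most $2/5$ on its last $k$ edges. Then $\EE_NW=10^j2^k\ge4N$ for large $m$. Splitting pairs of paths according to their number $i$ of common edges, we get
\[
\EE_NW^2\le(\EE_NW)^2\sum_{i\ge0}50^{-i}5^i=\tfrac{10}9(\EE_NW)^2 .
\]
By Chebyshev's inequality, $\PP_N(W<N)\le16/81$. So the event $\{|B|<N\le W\}$ has probability at least $1/2$.

On this event, $D_x(1/5)\subseteq B$ is active for every vertex $x$ of $B$. Hence $Y_w>1/5$, and all edges of $B$ are admissible. The edges in the last $k$ generations are admissible too, because $H_k$ has fewer than $N$ edges. Thus $|D_w(2/5)|\ge W\ge N$, which means that $Y_w\le2/5$. Independently of all this, $\tau_w\le1/5$ with probability $1/5$.
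\end{proof}

\begin{lem}\label{lem:shield}
Let $T$ be a decorated tree. For all large $R$, there are a decorated tree $T'\supseteq T$ that agrees with $T$ up to generation $R$, and a parameter $N\ge R$, such that $p_N(T')\le(4/5)^{R-1}+2^{-R}$.
\end{lem}

\begin{proof}
Take $R$ larger than the generation of every non-binary vertex of $T$, and put $h=2R$. To obtain $T'$, give each binary vertex in generations $R,\dots,R+h-1$ fifty new children, each the top of a copy of $H_m$. Let $N=m10^m$, with $m$ so large that Lemma \ref{lem:gadget} applies and $N>53^{R+h}$. Then a frozen cluster with top $v_1$ must reach generation $R+h$.

We have $p_N(T')\le\PP_N(Y_{v_1}\le1)$. If $Y_{v_1}\le2/5$, then some path from $v_1$ to generation $R$ has all its clocks at most $2/5$. This has probability at most $(4/5)^{R-1}$.

If $2/5<Y_{v_1}\le1$, then $D_{v_1}(1)$ contains a downward path $x_0,\dots,x_h$ with $|x_0|=R$. By Lemma \ref{lem:basic}(a), $M_{x_i}\ge Y_{x_i}\ge Y_{v_1}>2/5$. So no child $w$ of any $x_i$ satisfies $\tau_w<Y_w\le2/5$. Each of $x_0,\dots,x_{h-1}$ has at least $49$ children off the path to which Lemma \ref{lem:gadget} applies, and the corresponding events are independent. There are at most $2^R52^h$ paths, and $52\,(9/10)^{49}<1/2$. This case therefore has probability at most $2^{R-h}=2^{-R}$.
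\end{proof}

For fixed $N$, and among trees with degrees at most $53$, the effect on $p_N$ of changing the tree beyond generation $R$ tends to $0$ uniformly as $R\to\infty$. Indeed, the state of the root edge is determined by chains of edges with decreasing clocks and consecutive distances at most $N$. The probability that such a chain of length $k$ starts at the root edge is at most $K_N^k/k!$, for a constant $K_N$.

We now build decorated trees $T^1\subseteq T^2\subseteq\cdots$ and parameters $N_k\ge k$ with $p_{N_k}(T^k)\le1/k$. Start with the planted binary tree and $N_1=1$. Given $T^k$ and $N_k$, use \eqref{eq:quarter} to choose $N_k'\ge k$ with $|p_{N_k'}(T^k)-1/4|\le1/k$. Choose $R_k$, larger than all earlier choices, so that changes beyond generation $R_k$ alter $p_{N_k}$ and $p_{N_k'}$ by at most $1/k$. After increasing $R_k$ if necessary, Lemma \ref{lem:shield} with $R=R_k$ provides $T^{k+1}$ and $N_{k+1}$.

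The union $T$ of these trees has degrees at most $53$, and agrees with $T^k$ up to generation $R_k$. Hence $p_{N_k}(T)\le2/k$ and $|p_{N_k'}(T)-1/4|\le2/k$ for all $k$. \qed

\end{document}
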